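\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Generic filamentation]{Generic filamentation for the periodic Vlasov--Poisson system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the creation of small scales in phase space for the Vlasov--Poisson system on the torus of dimension $d\le 3$, with attractive or repulsive interaction. This phenomenon, called filamentation, is expected to be generic, but the known proofs apply only near equilibria.

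We prove that it occurs for an open dense set of data of arbitrary size. At every large time $t$, the solution has at least $ct^d$ streams above each point of space, and its $H^s$ norm is at least $c_st^s$ for $s>\frac d2$. This rate is optimal. In dimension one, we also prove that every local Maxwellian either filaments or generates a travelling wave.
\end{abstract}

\maketitle

\section{Introduction}

A collisionless gas is believed to relax by developing ever thinner filaments in phase space. The distribution function keeps all its Lebesgue norms, while its derivatives grow without bound. We study this phenomenon for the Vlasov--Poisson system
\begin{equation}\label{VP}
\partial_tf+v\cdot\nabla_xf-\nabla_x\phi\cdot\nabla_vf=0,\qquad -\Delta\phi=\kappa(\rho-M),\qquad \int_{\T^d}\phi\,dx=0,
\end{equation}
where $x\in\T^d=\R^d/\Z^d$, $v\in\R^d$, $d\in\{1,2,3\}$, and
$$\rho=\int_{\R^d}f\,dv,\qquad M=\int_{\T^d}\rho\,dx.$$
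The parameter $\kappa\in\R$ is arbitrary. It is positive for a plasma and negative for a self-gravitating gas. By scaling, a box of side $L$ amounts to replacing $\kappa$ by $L^2\kappa$.

Our phase space is the set $X$ of continuous functions $f\ge0$ on $\T^d\times\R^d$ such that $\langle v\rangle^{10}f$ tends to zero at infinity, with the norm
$$\|f\|_X=\sup\,\langle v\rangle^{10}|f|.$$
A \emph{solution} is a continuous function $f$ on $[0,\infty)\times\T^d\times\R^d$ which is locally bounded in time with values in $X$ and constant along the characteristics of \eqref{VP}. Each $f_0\in X$ generates a unique solution. For $d=3$, this follows from the propagation of velocity moments \cite{Pal12}, see also \cite{BR91}, and from Loeper's uniqueness criterion \cite{Loe06}. The cases $d=1,2$ are simpler.

\subsection{Generic filamentation}
Filamentation underlies Lynden-Bell's theory of violent relaxation \cite{LB67}, and it has been a familiar feature of numerical simulations since the work of Cheng and Knorr \cite{CK76}. The rigorous results that we know of are perturbative. In the regime of nonlinear Landau damping \cite{CM98,MV11,BMM16}, the solution is asymptotic to a solution of free transport and inherits its growth. In dimension one, Tae \cite{Tae24} proved linear growth of $\|\nabla f\|_{L^1}$ near a family of stable steady states. Later he obtained superlinear gradient growth near a steady state created by a concentrated background charge \cite{Tae26}. In all these works, the force field stays close to a known one for all time.

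For large data, no description of the force field at large times is available. Our purpose is to show that filamentation is nevertheless generic.

We measure it by counting streams. Let $g\ge0$ be a continuous function on $\R^d$ which tends to zero at infinity. For $0<a<b$, let $N_{a,b}(g)$ be the number of connected components of $\{g>a\}$ which meet $\{g\ge b\}$, and set
$$N_\eta(g)=\sup_{a\ge\eta}N_{a,a+\eta}(g),\qquad\eta>0.$$
We say that a solution \emph{filaments} if there exist $\eta,c,t_0>0$ such that
\begin{equation}\label{fil}
N_\eta\big(f(t,x,\cdot)\big)\ge c\,t^d\qquad\text{for all }t\ge t_0\text{ and all }x\in\T^d.
\end{equation}

\begin{theorem}\label{main}
Let $d\le3$ and $\kappa\in\R$. There is an open dense set $\Omega\subset X$, whose Schwartz elements are dense among the nonnegative Schwartz functions for the Schwartz topology, with the following properties.
\begin{enumerate}
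\item Every solution with $f_0\in\Omega$ filaments, and satisfies
\begin{equation}\label{growth}
\liminf_{t\to+\infty}\frac{\|\nabla_vf(t)\|_{L^\infty}}{t}>0,\qquad
\liminf_{t\to+\infty}\frac{\|f(t)\|_{H^s}}{t^s}>0\quad\text{for all }s>\frac d2 .
\end{equation}
\item For such a solution, no sequence $f(t_n)$ with $t_n\to+\infty$ converges uniformly.
\item Every point of $\Omega$ is wandering. Namely, it has a neighbourhood $\mathcal U$ in $X$ such that, after some fixed time, no solution issued from $\mathcal U$ belongs to $\mathcal U$.
\end{enumerate}
\end{theorem}

The norms in \eqref{growth} may be infinite if $f_0$ is not smooth. The rates cannot be improved in general: for $\kappa>0$, the set $\Omega$ contains data such that $\|f(t)\|_{H^s}\le C_s\langle t\rangle^s$ for all $s\ge0$, see Section \ref{sharp}.

The corresponding question for the two-dimensional Euler equations has a long history. Yudovich conjectured that the flows with unbounded vorticity gradient form a substantial set, which accumulates at every steady flow, see \cite{Yud00}. Nadirashvili \cite{Nad91} found wandering solutions. Drivas, Elgindi and Jeong \cite{DEJ24} proved that twisting persists near stable steady flows and deduced filamentation there; this is the method used in \cite{Tae24}. Recently, Alazard and Said \cite{AS26} confirmed Yudovich's conjecture by proving loss of regularity in infinite time for a dense $G_\delta$ set of data. Theorem \ref{main} establishes the Vlasov--Poisson analogue of the conjecture in a stronger form, since the set is open and dense and the optimal rate holds at all large times.

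\subsection{Preliminary observations}
The conservation laws give a bound on $\|\phi(t)\|_{L^\infty}$ which is uniform in time. This does not control an individual particle, whose velocity may drift by a large amount. It does control the characteristics which minimize the action
\begin{equation}\label{action}
\int_0^t\Big(\frac12|\dot\gamma(s)|^2-\phi(s,\gamma(s))\Big)\,ds
\end{equation}
among the curves in $\R^d$ with given endpoints. Indeed, translating a portion of $\gamma$ by a vector of $\Z^d$ does not change the action of this portion, however long it is. We shall deduce that the initial velocity of a minimizer differs from its mean velocity by a quantity which is bounded independently of $t$. Therefore a fixed, sufficiently large disc of initial velocities spreads over a ball of radius $t$ in the universal cover, whatever the force field does.

Comparison with integer translates and the non-crossing property of minimizers are classical tools of Aubry--Mather theory \cite{Ban88,Mat91}, see \cite{EKMS00} for potentials which are not periodic in time. The passage from differential winding to gradient growth goes back to \cite{Nad91,DEJ24}. Weak KAM theory was brought to the Vlasov equation by Gangbo and Tudorascu \cite{GT10}, see also \cite{Bes16}. There the action of the whole distribution is minimized, in order to construct special solutions. Here the solution is given, and we minimize the action of one test particle in its field.

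\subsection{The one-dimensional case}
The density of $\Omega$ is obtained by adding a weak beam at high velocity. When $d=1$, a finer analysis shows that no such modification is needed for the data commonly used in physics.

Let $\mu\ge0$ be a continuous function on $\R$, positive for large $v$, such that for some $\beta\ge0$,
\begin{equation}\label{tail}
\frac{\mu(v+w/v)}{\mu(v)}\underset{v\to+\infty}{\longrightarrow}e^{-\beta w},\qquad\text{locally uniformly in }w\in\R.
\end{equation}
Examples are Maxwellians, finite sums of shifted Maxwellians, Maxwellians multiplied by nonnegative polynomials, and power laws. We write $\phi_0=\phi(0,\cdot)$.

\begin{theorem}\label{oned}
Let $d=1$, $\kappa\in\R$ and $f_0\in X$.
\begin{enumerate}
\item Assume that $f_0(x,v)/\mu(v)\to g(x)$ uniformly in $x$ as $v\to+\infty$. If $ge^{\beta\phi_0}$ is not constant, then the solution filaments. In particular, if $\kappa\ge0$, it filaments whenever $f_0=g(x)\mu(v)$ with $g$ nonconstant.
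\item Assume that $f_0$ is a local Maxwellian,
$$f_0(x,v)=g(x)\exp\Big(-\frac{(v-u(x))^2}{2T(x)}\Big),$$
with $g>0$, $T>0$ and $u$ continuous. Then either the solution filaments, or $u$, $T$ and $ge^{\phi_0/T}$ are constant and $f(t,x,v)=f_0(x-ut,v)$.
\end{enumerate}
All these filamenting solutions satisfy \eqref{growth}, and for large $t$ the total variation of $f(t,x,\cdot)$ is at least $ct$ for every $x$.
\end{theorem}

Theorem \ref{oned} covers the standard test cases for strong Landau damping and for the two-stream instability,
$$(1+\eps\cos2\pi x)\,e^{-v^2/2}\qquad\text{and}\qquad(1+\eps\cos2\pi x)\,v^2e^{-v^2/2},$$
for every amplitude $0<\eps\le1$ and every $\kappa>0$.

In both theorems, the streams that we exhibit come from fast particles. Their height $\eta$ is independent of time but may be very small, and we have no lower bound on the mass that they carry. In particular, we do not prove that generic orbits fail to be precompact in $L^1$.

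\subsection{Organisation of the paper}
Section 2 contains the a priori bounds, the estimate on minimizers and the consequences of \eqref{fil}. Section 3 gives a criterion for filamentation, from which Theorem \ref{main} follows. Section 4 treats Theorem \ref{oned}, with one computation postponed to the appendix.

\section{Generalities on the Vlasov--Poisson flow}

We identify functions on $\T^d$ with periodic functions on $\R^d$. The density $\rho$ of a solution is continuous. Hence $\nabla\phi$ is continuous, and log-Lipschitz in $x$ locally uniformly in time. The equation
\begin{equation}\label{char}
\ddot\gamma=-\nabla\phi(t,\gamma)
\end{equation}
thus has unique solutions, and defines measure-preserving homeomorphisms $\Phi_t$ of $\R^d\times\R^d$. They commute with the translations by $\Z^d\times\{0\}$, and $f(t)\circ\Phi_t=f_0$. The mass, the $L^\infty$ norm and the energy
$$\frac12\iint|v|^2f\,dx\,dv+\frac12\int\rho\phi\,dx$$
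are conserved.

\subsection{The a priori bounds}
The following estimates are classical. We include the proof because the dependence of the constants matters.

\begin{lemma}\label{apriori}
For every $A>0$, there exist $K>0$ and $\tau_0\in(0,1]$, depending only on $A,\kappa,d$, such that every solution with $\|f_0\|_X\le A$ satisfies
$$\sup_{t\ge0}\Big(\iint|v|^2f(t)+\|\rho(t)\|_{L^{1+2/d}}+\|\phi(t)\|_{L^\infty}\Big)\le K,\qquad\int_0^{\tau_0}\|\nabla\phi(t)\|_{L^\infty}\,dt\le1.$$
\end{lemma}

\begin{proof}
Here $C$ depends only on $A,\kappa,d$. Set $k(t)=\iint|v|^2f(t)$. Optimizing the inequality $\rho\le Cr^d+r^{-2}\int|v|^2f\,dv$ in $r$, we get
$$\|\rho(t)\|_{L^{1+2/d}}\le Ck(t)^{\frac d{d+2}}.$$
Since $d\le3$, the Green function of $\T^d$ belongs to the dual space $L^{1+d/2}$, so $\|\phi(t)\|_{L^\infty}$ obeys the same bound. Conservation of energy gives $k(t)\le C+Ck(t)^{d/(d+2)}$ for either sign of $\kappa$. This proves the first estimate.

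As long as $\int_0^t\|\nabla\phi\|_{L^\infty}\le1$, velocities have changed by at most $1$, so $f(t)\le C\langle v\rangle^{-10}$. Then $\rho(t)\le C$ and $\|\nabla\phi(t)\|_{L^\infty}\le C_1$, with $C_1=C_1(A,\kappa,d)$. A continuity argument gives the second estimate with $\tau_0=1/(1+C_1)$.
\end{proof}

\subsection{Minimizing characteristics}
A \emph{minimizer} on $[0,t]$ is a curve which minimizes \eqref{action} among the curves of $H^1([0,t];\R^d)$ with the same endpoints. Since $\phi$ is bounded and continuous, the direct method provides a minimizer between any two points. Since $\nabla\phi$ is continuous, every minimizer is of class $C^2$ and solves \eqref{char}.

Divide $[0,t]$ into consecutive intervals $I_1,\dots,I_n$ of length $\tau=t/n$. For $i<j$, define $\theta_{ij}$ by
\begin{equation}\label{theta}
\theta_{ij}(0)=0,\qquad\dot\theta_{ij}=\frac1\tau\big(\mathbf 1_{I_i}-\mathbf 1_{I_j}\big).
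\end{equation}
This function vanishes at $t$, and takes only the values $0$ and $1$ outside $I_i\cup I_j$.

\begin{lemma}\label{exchange}
Assume $|\phi|\le K$. Let $\gamma$ be a minimizer on $[0,t]$, and let $v_i$ be the mean value of $\dot\gamma$ on $I_i$. Then
$$\Big|v_i-\frac{\gamma(t)-\gamma(0)}t\Big|\le4\sqrt K+\frac{\sqrt d}\tau,\qquad 1\le i\le n.$$
\end{lemma}

\begin{proof}
Let $i<j$, $w=v_j-v_i$ and $k\in\Z^d$. We compare $\gamma$ with $\gamma+k\theta_{ij}$. The kinetic part of the action changes by $-k\cdot w+|k|^2/\tau$. By periodicity, the potential changes only on $I_i\cup I_j$, so its integral changes by at most $4K\tau$. Minimality yields
$$\frac\tau4|w|^2-\frac1\tau\Big|k-\frac{\tau w}2\Big|^2=k\cdot w-\frac{|k|^2}\tau\le4K\tau.$$
We choose $k$ with $|k-\tau w/2|^2\le d/4$ and obtain $|v_j-v_i|^2\le16K+d/\tau^2$. It remains to notice that $(\gamma(t)-\gamma(0))/t$ is the average of the $v_j$.
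\end{proof}

In dimension one we shall also use the classical ordering of minimizers.

\begin{lemma}\label{order}
Let $d=1$, and let $\gamma_1,\gamma_2$ be minimizers on $[0,t]$ with $\gamma_1(0)<\gamma_2(0)$ and $\gamma_1(t)=\gamma_2(t)$. Then $\dot\gamma_1(t)>\dot\gamma_2(t)$.
\end{lemma}

\begin{proof}
Suppose that the two curves meet at a time $s\in(0,t)$. Their restrictions to $[s,t]$ then have the same action. Hence the curve equal to $\gamma_1$ before $s$ and to $\gamma_2$ after $s$ is a minimizer, so it is $C^2$. This gives $\dot\gamma_1(s)=\dot\gamma_2(s)$, contrary to uniqueness for \eqref{char}. Therefore $\gamma_1<\gamma_2$ on $[0,t)$ and $\dot\gamma_1(t)\ge\dot\gamma_2(t)$. Equality is again excluded by uniqueness.
\end{proof}

\subsection{Streams and Sobolev norms}
The streams share a bounded volume of phase space, so most of them are thin.

\begin{proposition}\label{norms}
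Assume that a solution satisfies \eqref{fil}, and let $t\ge t_0$.
\begin{enumerate}
\item There exist $x,v,v'$ with $|v-v'|\le C/t$ and $|f(t,x,v)-f(t,x,v')|\ge\eta$.
\item For every $s>\frac d2$, one has $\|f(t)\|_{H^s}\ge c_st^s$.
\item If $d=1$, the total variation of $f(t,x,\cdot)$ is at least $2\eta ct$ for every $x$.
\end{enumerate}
The constants $C$ and $c_s>0$ depend only on $\eta,c,d,s$ and on upper bounds for $M$ and $\|f_0\|_{L^\infty}$.
\end{proposition}

\begin{proof}
The third assertion is clear from the definition. Let $\Lambda(x)$ be the measure of $\{v:f(t,x,v)>\eta\}$. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\int_{\T^d}\Lambda(x)\,dx\le M/\eta.
\end{equation}
Fix $x$, and set $g=f(t,x,\cdot)$ and $N=\lceil ct^d\rceil$. For some $a\ge\eta$, the set $\{g>a\}$ has distinct components $W_1,\dots,W_N$ containing points $w_j$ with $g(w_j)\ge a+\eta$. Let $B_j$ be the open ball of centre $w_j$ and radius $r_j=\operatorname{dist}(w_j,\partial W_j)$. These balls are disjoint, $g$ takes the value $a$ at some point of each $\partial B_j$, and
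\begin{equation}\label{radii}
\sum_{j=1}^Nr_j^d\le C\Lambda(x).
\end{equation}
If we choose $x$ with $\Lambda(x)\le M/\eta$, then some $r_j$ is at most $C/t$. This proves the first assertion.

For the second one, $x$ is arbitrary. Fix $\ell>\max(2,2s)$ and set $\sigma=2s/\ell\in(0,1)$, so that $\sigma\ell=2s>d$. The embedding of $W^{\sigma,\ell}$ into the continuous functions on the unit ball gives, after scaling,
$$\eta^\ell\,r_j^{d-2s}\le C\iint_{B_j\times B_j}\frac{|g(v)-g(w)|^\ell}{|v-w|^{d+2s}}\,dv\,dw .$$
The same integral over $\R^d\times\R^d$ is equivalent to $\|g\|^\ell_{\dot B^\sigma_{\ell,\ell}}$. In terms of the Littlewood--Paley blocks $\Delta_m$, it is therefore bounded by
$$C\sum_{m\in\Z}2^{2ms}\|\Delta_mg\|_{L^\ell}^\ell\le C\|g\|_{L^\infty}^{\ell-2}\sum_{m\in\Z}2^{2ms}\|\Delta_mg\|_{L^2}^2\le C\|g\|_{\dot H^s}^2.$$
The function $z\mapsto z^{1-2s/d}$ is convex and decreasing on $(0,\infty)$. Summing over $j$ and using Jensen's inequality and \eqref{radii}, we get
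$$\|f(t,x,\cdot)\|_{\dot H^s}^2\ge C^{-1}\sum_{j=1}^Nr_j^{d-2s}\ge C^{-1}N^{2s/d}\Lambda(x)^{1-2s/d}.$$
We integrate in $x$ and apply Jensen's inequality again, together with \eqref{cheb}.
\end{proof}

\section{Filamenting trajectories in dimension \texorpdfstring{$d\le3$}{at most three}}

We first give a sufficient condition for filamentation which can be checked on the initial datum. For $A>0$, let $K$ and $\tau_0$ be as in Lemma \ref{apriori}, and set
$$R(A)=2+4\sqrt K+\frac{2\sqrt d}{\tau_0}.$$

\begin{theorem}\label{criterion}
Let $f_0\in X$ with $\|f_0\|_X<A$. Let $U\subset\R^d\times\R^d$ be an open set whose translates by $\Z^d\times\{0\}$ are pairwise disjoint, and which contains a disc $D=\{z\}\times\overline B(u,R(A))$. Assume that
\begin{equation}\label{cond}
\sup_{\partial U}f_0<a<b<\min_Df_0 .
\end{equation}
Then, for all $t\ge\sqrt d$ and all $x\in\T^d$,
$$N_{a,b}\big(f(t,x,\cdot)\big)\ge\big(t/\sqrt d\,\big)^d.$$
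\end{theorem}

\begin{proof}
Let $Y$ be the set of lifts $y\in\R^d$ of $x$ such that $|y-z-tu|\le t$. A closed ball of radius $t$ contains a closed cube of side $2t/\sqrt d$, so $Y$ has at least $\lfloor2t/\sqrt d\rfloor^d\ge(t/\sqrt d)^d$ elements.

For $y\in Y$, let $\gamma_y$ be a minimizer on $[0,t]$ from $z$ to $y$. We apply Lemma \ref{exchange} with $n=\lceil t/\tau_0\rceil$, so that $\tau_0/2\le\tau\le\tau_0$. By Lemma \ref{apriori}, $|\dot\gamma_y(0)-v_1|\le1$. Hence
$$|\dot\gamma_y(0)-u|\le1+\Big(4\sqrt K+\frac{2\sqrt d}{\tau_0}\Big)+\Big|\frac{y-z}t-u\Big|\le R(A).$$
Writing $w_y=\dot\gamma_y(t)$, we have shown that $\Phi_t^{-1}(y,w_y)\in D$. In particular $f(t,x,w_y)>b$.

Let $W_y$ be the component of $\{f(t,x,\cdot)>a\}$ containing $w_y$. The set $\Phi_t^{-1}(\{y\}\times W_y)$ is connected and meets $U$. It avoids $\partial U$, because $f_0>a$ on it. Therefore it is contained in $U$. If $W_y=W_{y'}$ with $y'=y+k\in Y$, then
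$$\Phi_t^{-1}(\{y'\}\times W_{y'})=\Phi_t^{-1}(\{y\}\times W_y)+(k,0)$$
lies both in $U$ and in $U+(k,0)$, which forces $k=0$. The components $W_y$, $y\in Y$, are thus distinct.
\end{proof}

\begin{remark}
The Poisson equation entered only through Lemma \ref{apriori}. The proof applies to the Liouville equation for any bounded, spatially periodic potential whose gradient is continuous, and log-Lipschitz in $x$ locally uniformly in time.
\end{remark}

\subsection{An open and dense condition}
Let $\Omega$ be the set of $f_0\in X$ which satisfy the hypotheses of Theorem \ref{criterion} for some choice of $A,U,D,a,b$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f_0\in\Omega$. The inequalities $\|f_0\|_X<A$ and \eqref{cond} are strict, so they hold with the same $A,U,D,a,b$ in a neighbourhood $\mathcal U$ of $f_0$. Hence $\Omega$ is open, and all solutions issued from $\mathcal U$ satisfy \eqref{fil} with
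$$\eta=\min(a,b-a),\qquad c=d^{-d/2},\qquad t_0=\sqrt d.$$
Proposition \ref{norms} now gives \eqref{growth}. Its first assertion also shows that, if $h$ is uniformly continuous on $\T^d\times\R^d$, there is a time $t_h$ such that all solutions issued from $\mathcal U$ satisfy
$$\|f(t)-h\|_{L^\infty}\ge\eta/3,\qquad t\ge t_h.$$
A uniform limit of elements of $X$ is uniformly continuous, so assertion (2) follows. Assertion (3) follows by taking $h=f_0$ and shrinking $\mathcal U$ to have radius at most $\eta/4$.

We turn to density. Let $f_0\in X$ be arbitrary, $A=\|f_0\|_X+1$ and $R=R(A)$. Let $z$ be the centre of the cube $(0,1)^d$. Choose a smooth function $h\ge0$, compactly supported in $(0,1)^d\times B(0,R+1)$ and equal to $1$ on $\{z\}\times\overline B(0,R)$, and extend it periodically in $x$. Choose a smooth function $0\le\zeta\le1$, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$. Set
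\begin{equation}\label{approx}
f_0^n(x,v)=\zeta(v/n)f_0(x,v)+e^{-n}h(x,v-u_n),\qquad|u_n|=2n+R+2.
\end{equation}
Then $f_0^n\to f_0$ in $X$, and also in the Schwartz topology if $f_0$ is a Schwartz function. In particular $\|f_0^n\|_X<A$ for large $n$. Moreover, $f_0^n$ vanishes on the boundary of $U=(0,1)^d\times B(u_n,R+1)$, and equals $e^{-n}$ on $D=\{z\}\times\overline B(u_n,R)$. Thus $f_0^n\in\Omega$ for large $n$.
\end{proof}

\subsection{Elements of \texorpdfstring{$\Omega$}{Omega} with the exact rate}\label{sharp}
Let $\kappa>0$, and let $\mu(v)$ be the standard Maxwellian. The nonlinear Landau damping theorem of Bedrossian, Masmoudi and Mouhot \cite{BMM16} contains the following statement. If $f_0-\mu$ has zero integral and is small enough in a polynomially weighted Gevrey norm of index $2$, then $f(t,x+tv,v)$ is bounded in every $H^s$, uniformly for $t\ge0$. For such data,
\begin{equation}\label{upper}
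\|\nabla_vf(t)\|_{L^\infty}\le C\langle t\rangle,\qquad\|f(t)\|_{H^s}\le C_s\langle t\rangle^s,\quad s\ge0 .
\end{equation}
Apply \eqref{approx} to $\mu$, with $\zeta$ and $h$ in the Gevrey class of index $\frac32$, and multiply $f_0^n$ by a constant tending to $1$ so as to restore the mass. The resulting data converge to $\mu$ in the above norm, and they belong to $\Omega$ for large $n$. Their solutions therefore satisfy both \eqref{growth} and \eqref{upper}.

\section{The special case \texorpdfstring{$d=1$}{d=1}}

Near a large velocity $p$, a Maxwellian varies on the scale $1/p$, whereas Lemma \ref{exchange} locates the initial velocity of a minimizer only up to $O(1)$. We shall improve this precision to $o(1/p)$ for a suitable $p$. Equivalently, we shall locate the initial value of the particle energy
$$E(s)=\frac12\dot\gamma(s)^2+\phi(s,\gamma(s))$$
up to $o(1)$. In this section, $C$ and the implicit constants depend only on $f_0$ and $\kappa$.

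\begin{proposition}\label{fine}
Let $d=1$ and $f_0\in X$. For every sufficiently large integer $P$ and every $t\ge P^{9/8}$, there is an integer $p\in[P,2P)$ with the following property. Every minimizer $\gamma$ on $[0,t]$ such that
\begin{equation}\label{slope}
|\gamma(t)-\gamma(0)-pt|\le tP^{-9/8}
\end{equation}
satisfies $\dot\gamma(0)>0$ and $|E(0)-p^2/2|\le CP^{-1/8}$.
\end{proposition}

The integer $p$ depends on $t$. It is chosen so that, on average over $[0,t]$, the field has little resonance with the particles of velocity $p$. We prove the proposition in Subsection 4.1 and deduce Theorem \ref{oned} in Subsection 4.2.

\subsection{Fast minimizers}
The proof has four steps. We first bound some time derivatives of the primitives of $\phi$, and then select $p$. Next we compare $\gamma$ with its translates in an adapted coordinate, which gives a rough estimate. Finally we insert this estimate into the same comparison.

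\medskip
\noindent\textbf{Step 1: Regularity of the potential.}
For $h\in L^1(\T)$, let $\partial^{-1}h$ be the primitive of $h-\int h$ with zero mean. This operator is bounded from $L^1$ to $L^\infty$. The moments $\rho$, $J=\int vf\,dv$ and $\Pi=\int v^2f\,dv$ are continuous. By Lemma \ref{apriori} they are bounded in $L^1(\T)$ uniformly in time, and they satisfy
$$\rho_t+J_x=0,\qquad J_t+\Pi_x=-\rho\phi_x$$
in the sense of distributions. Starting from $\phi=-\kappa\partial^{-2}\rho$, we define
$$\psi=\partial^{-1}\phi,\qquad\chi=\partial^{-1}\psi_t,\qquad q=\chi_t .$$
The two equations give
$$\phi_t=\kappa\partial^{-1}J,\qquad\psi_t=\kappa\partial^{-2}J,\qquad q=-\kappa\partial^{-2}\Pi-\kappa\partial^{-3}(\rho\phi_x),\qquad\psi_{tt}=q_x .$$
Consequently $\phi,\psi,\psi_t,\chi$ are $C^1$ on $[0,\infty)\times\T$, and are bounded together with their first derivatives. Since $\rho$ is bounded in $L^3\subset L^2$, the function $\phi_x$ is H\"older continuous of exponent $\frac12$ in $x$, uniformly in time. Since $\Pi\ge0$, the function $q_{xx}=-\kappa\Pi+O(1)$ is bounded on one side.

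Let $Q$ be the function $\frac12\phi^2+\psi\phi_x-q$ minus its mean value in $x$. Then each of the two functions $G=Q$ and $G=q_x$ is continuous and bounded, has zero mean in $x$, and satisfies, for one fixed choice of sign,
\begin{equation}\label{oneside}
\pm\big(G(s,x+h)-G(s,x)\big)\le C\sqrt h\qquad\text{for all }s\ge0,\ x\in\R,\ h\ge0 .
\end{equation}

\medskip
\noindent\textbf{Step 2: Choice of a nonresonant velocity.}
For $p\in\Z$, set
$$G_p(s,x)=\int_0^1G(s+\sigma,x+p\sigma)\,d\sigma .$$

\begin{lemma}\label{average}
Let $G=Q$ or $G=q_x$. For every $s\ge0$,
\begin{equation}\label{bessel}
\sum_{p\in\Z}\|G_p(s)\|_{L^\infty}^4\le C.
\end{equation}
Moreover, if $\omega$ is a Lipschitz function on a compact interval $I\subset[0,\infty)$ with $|\dot\omega-p|\le h$, then
\begin{equation}\label{path}
\Big|\int_IG(s,\omega(s))\,ds\Big|\le\int_I\|G_p(s)\|_{L^\infty}\,ds+C|I|\sqrt h+C .
\end{equation}
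\end{lemma}

\begin{proof}
Changing $G$ into $-G$ if necessary, we assume that the sign in \eqref{oneside} is $+$. The Fourier coefficients in $x$ satisfy
$$\widehat{G_p}(s,k)=\int_0^1\widehat G(s+\sigma,k)\,e^{2\pi ikp\sigma}\,d\sigma ,$$
and they vanish for $k=0$. For fixed $k\ne0$, the functions $e^{2\pi ikp\sigma}$, $p\in\Z$, are orthonormal on $[0,1]$. Bessel's inequality, summed over $k$, gives
$$\sum_{p\in\Z}\|G_p(s)\|_{L^2}^2\le\|G\|_{L^\infty}^2 .$$
The function $G_p$ also satisfies \eqref{oneside}, where we may take $C\ge\|G\|_{L^\infty}$. Let $m=|G_p(s,x_0)|$. Then $|G_p(s,\cdot)|\ge m/2$ on an interval of length $(m/2C)^2\le1$, lying to the left of $x_0$ if $G_p(s,x_0)>0$ and to the right otherwise. Hence $\|G_p(s)\|_{L^\infty}^4\le C\|G_p(s)\|_{L^2}^2$, which proves \eqref{bessel}.

Estimate \eqref{path} is trivial if $|I|\le1$. If $[s,s+1]\subset I$ and $0\le\sigma\le1$, then $|\omega(s+\sigma)-\omega(s)-p\sigma|\le h$. By \eqref{oneside},
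\begin{align*}
G(s+\sigma,\omega(s+\sigma))&\le G(s+\sigma,\omega(s)-h+p\sigma)+C\sqrt{2h},\\
G(s+\sigma,\omega(s+\sigma))&\ge G(s+\sigma,\omega(s)+h+p\sigma)-C\sqrt{2h}.
\end{align*}
We integrate over all such $s$ and $\sigma$. The integral of the left-hand side differs from $\int_IG(s,\omega(s))\,ds$ by at most $\|G\|_{L^\infty}$, and \eqref{path} follows.
\end{proof}

Given $P$ and $t\ge P^{9/8}$, divide $[0,t]$ into $n=\lfloor tP^{-9/8}\rfloor$ consecutive intervals $I_i$ of length $\tau$, so that
$$P^{9/8}\le\tau\le2P^{9/8}.$$
Define
$$\eps_i(p)=\frac1\tau\int_{I_i}\Big(\|Q_p(s)\|_{L^\infty}+\|(q_x)_p(s)\|_{L^\infty}\Big)\,ds .$$
By \eqref{bessel} and H\"older's inequality, the average of $\eps_i(p)$ over the integers $p\in[P,2P)$ is at most $CP^{-1/4}$ for each $i$. We can therefore fix such an integer $p$ for which, writing $\eps_i=\eps_i(p)$,
\begin{equation}\label{good}
\eps_1+\frac1n\sum_{i=1}^n\eps_i\le CP^{-1/4}.
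\end{equation}

\medskip
\noindent\textbf{Step 3: A rough estimate of the velocity.}
Let $\gamma$ be a minimizer satisfying \eqref{slope}. The force $\phi_x$ is bounded uniformly in time. Hence Lemma \ref{exchange}, applied to a partition with step between $1$ and $2$, gives
\begin{equation}\label{crude}
|\dot\gamma-p|\le C\qquad\text{on }[0,t].
\end{equation}
In particular $\dot\gamma>0$ for large $P$.

For large $P$, the map $\xi\mapsto\xi-p^{-2}\psi(s,\xi)$ is a diffeomorphism of $\R$ which commutes with integer translations and is jointly $C^1$ in $(s,\xi)$. We describe curves by the new unknowns $\xi$ and $w$, where
\begin{equation}\label{change}
\gamma=\xi-p^{-2}\psi(s,\xi),\qquad w=\dot\xi-p .
\end{equation}
We show in the appendix that, for every curve,
\begin{equation}\label{lagr}
\frac12\dot\gamma^2-\phi(s,\gamma)=\frac d{ds}S(s,\xi)+\frac12w^2+\mathcal R(s,\xi,w),
\end{equation}
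where $S$ is $C^1$ and $\mathcal R$ is $1$-periodic in $\xi$. We also show that, for $w$ in a bounded set,
\begin{align}
\dot\gamma-p&=w+O(p^{-1}),\label{vel}\\
E-\tfrac12p^2&=pw+\tfrac12w^2+O(p^{-1}),\label{ener}\\
\mathcal R(s,\xi,w)&=p^{-2}Q(s,\xi)+O\big(p^{-2}|w|+p^{-3}\big).\label{rem}
\end{align}
For our minimizer, $w$ is indeed bounded, by \eqref{crude} and the exact formula \eqref{exact} below.

Let $w_i$ be the mean value of $w$ on $I_i$. By \eqref{slope} and \eqref{change},
\begin{equation}\label{mean}
\Big|\frac1n\sum_{i=1}^nw_i\Big|=\Big|\frac{\xi(t)-\xi(0)}t-p\Big|\le CP^{-9/8}.
\end{equation}
For $i<j$, we compare $\xi$ with the two curves $\xi^\pm=\xi\pm\theta_{ij}$, where $\theta_{ij}$ is given by \eqref{theta}. The endpoints are unchanged, so $S$ does not contribute. The integral of $\frac12w^2$ changes by $\pm(w_i-w_j)+1/\tau$. By periodicity, $\mathcal R$ changes only on $I_i\cup I_j$. With the notation $\mathcal R[\xi]=\mathcal R(s,\xi,\dot\xi-p)$, minimality gives
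\begin{equation}\label{compare}
|w_i-w_j|\le\frac1\tau+\max_\pm\Big|\int_{I_i\cup I_j}\big(\mathcal R[\xi^\pm]-\mathcal R[\xi]\big)\,ds\Big| .
\end{equation}
Since $\mathcal R=O(P^{-2})$ along these curves, the right-hand side is $O(P^{-7/8})$. Together with \eqref{mean}, this shows that $|w_i|\le CP^{-7/8}$ for all $i$.

To pass from mean values to pointwise values, we use $\dot E=\phi_t(s,\gamma)$. As $\ddot\gamma=-\phi_x$, $\psi_{tx}=\phi_t$ and $\psi_{tt}=q_x$, we obtain from \eqref{crude}
\begin{equation}\label{adiab}
\frac d{ds}\Big(E-\frac{\psi_t(s,\gamma)}{\dot\gamma}\Big)=-\frac{q_x}{\dot\gamma}-\frac{\psi_t\phi_x}{\dot\gamma^2}=-\frac{q_x(s,\gamma)}p+O(P^{-2}).
\end{equation}
Hence the oscillation of $E$ on each $I_i$ is $O(\tau/P)=O(P^{1/8})$. By \eqref{ener}, the oscillation of $w$ on $I_i$ is $O(P^{-7/8})$. Using also \eqref{vel}, we conclude that
\begin{equation}\label{rough}
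|w|+|\dot\gamma-p|\le CP^{-7/8}\qquad\text{on }[0,t].
\end{equation}

\medskip
\noindent\textbf{Step 4: The initial energy.}
By \eqref{rough}, we may apply \eqref{path} to each of the curves $\xi$, $\xi^\pm$ and $\gamma$, with $h=CP^{-7/8}$. Taking $G=Q$ and using \eqref{rem}, we find, for $\omega=\xi$ or $\omega=\xi^\pm$ and for every index $k$,
$$\Big|\int_{I_k}\mathcal R[\omega]\,ds\Big|\le CP^{-2}\big(\tau\eps_k+\tau P^{-7/16}+1\big)\le CP^{-7/8}\eps_k+CP^{-9/8}.$$
Inequality \eqref{compare} thus improves to
$$|w_1-w_j|\le CP^{-9/8}+CP^{-7/8}(\eps_1+\eps_j),\qquad1\le j\le n .$$
We average over $j$ and use \eqref{good} and \eqref{mean}. This gives $|w_1|\le CP^{-9/8}$. By \eqref{ener} and \eqref{rough},
$$\Big|\frac1\tau\int_{I_1}E(s)\,ds-\frac{p^2}2\Big|\le CP^{-1/8}.$$
Finally, let $s\in I_1$. We integrate \eqref{adiab} over $[0,s]$ and apply \eqref{path} with $G=q_x$ and $\omega=\gamma$. By \eqref{good},
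$$|E(s)-E(0)|\le\frac CP\big(\tau\eps_1+\tau P^{-7/16}+1\big)+C\tau P^{-2}\le CP^{-1/8}.$$
The last two estimates prove Proposition \ref{fine}. \qed

\subsection{Data with a prescribed tail}
For large $E$, we express the initial datum in terms of the particle energy:
$$F(x,E)=f_0\Big(x,\sqrt{2(E-\phi_0(x))}\Big).$$
For a steady state, $F$ does not depend on $x$. The next result is a quantitative converse.

\begin{theorem}\label{tails}
Let $d=1$, $f_0\in X$ and $\delta>0$. Assume that, for every sufficiently large integer $p$, there are points $x_1,x_2\in\T$, possibly depending on $p$, such that
\begin{equation}\label{sep}
\max_{|E-p^2/2|\le\delta}F(x_1,E)<\min_{|E-p^2/2|\le\delta}F(x_2,E).
\end{equation}
Then the solution filaments.
\end{theorem}

\begin{proof}
Fix $P$ so large that Proposition \ref{fine} applies with $CP^{-1/8}\le\delta$, and that \eqref{sep} holds for all integers $p\in[P,2P)$. There are finitely many such $p$. We can thus find $\eta>0$ and numbers $a_p\ge\eta$ such that both $a_p$ and $a_p+\eta$ lie strictly between the two sides of \eqref{sep}.

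Let $t\ge P^{9/8}$, let $p$ be given by Proposition \ref{fine}, and let $x_1,x_2$ be the corresponding points. Fix $x\in\T$ and a lift $y$ of $x$. For every lift $z$ of $x_1$ or $x_2$ in the interval $|y-z-pt|\le tP^{-9/8}$, choose a minimizer $\gamma_z$ on $[0,t]$ from $z$ to $y$. By Proposition \ref{fine}, the value
$$f\big(t,x,\dot\gamma_z(t)\big)=f_0\big(z,\dot\gamma_z(0)\big)$$
is less than $a_p$ if $z$ is a lift of $x_1$, and greater than $a_p+\eta$ if $z$ is a lift of $x_2$. The two kinds of lifts alternate, and $\dot\gamma_z(t)$ is strictly decreasing in $z$ by Lemma \ref{order}. Hence distinct lifts of $x_2$ give distinct components of $\{f(t,x,\cdot)>a_p\}$. The interval contains at least $tP^{-9/8}$ lifts of $x_2$, so $N_\eta(f(t,x,\cdot))\ge P^{-9/8}t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oned}]
Uniformly in $x$ and in $|\lambda|\le1$, we have
\begin{equation}\label{expand}
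\sqrt{p^2+2\lambda-2\phi_0(x)}=p+\frac{\lambda-\phi_0(x)}p+O(p^{-3}).
\end{equation}

(1) By \eqref{tail} and \eqref{expand},
$$\frac{F(x,p^2/2+\lambda)}{\mu(p)}\underset{p\to+\infty}{\longrightarrow}g(x)e^{\beta\phi_0(x)}e^{-\beta\lambda},$$
uniformly in $x$ and in $|\lambda|\le1$. If $ge^{\beta\phi_0}$ is not constant, we choose $x_1,x_2$ such that it is smaller at $x_1$ than at $x_2$. Then \eqref{sep} holds for a small $\delta$ and all large $p$, and Theorem \ref{tails} applies.

Now let $\kappa\ge0$ and $f_0=g(x)\mu(v)$, and suppose that $ge^{\beta\phi_0}$ is constant. The initial density is then $c_0e^{-\beta\phi_0}$ with $c_0\ge0$. Since $\phi_0$ has zero mean, the Poisson equation gives
$$\int_\T|\phi_0'|^2\,dx=\kappa c_0\int_\T\big(e^{-\beta\phi_0}-1\big)\phi_0\,dx\le0 .$$
Thus $\phi_0=0$ and $g$ is constant.

(2) By \eqref{expand}, for $|\lambda|\le1$,
$$\log F(x,p^2/2+\lambda)=-\frac{(p-u(x))^2}{2T(x)}+O(1).$$
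Suppose that the pair $(u,T)$ takes different values at two points. The difference of the corresponding main terms is a nonconstant polynomial in $p$, so \eqref{sep} holds with $\delta=1$ for all large $p$.

If $u$ and $T$ are constant, we apply (1) with $\mu(v)=e^{-(v-u)^2/2T}$ and $\beta=1/T$. The solution filaments unless $ge^{\phi_0/T}$ is constant. In that case $f_0$ is a function of $\frac12(v-u)^2+\phi_0(x)$, and $f_0(x-ut,v)$ is the solution of \eqref{VP}.

The last assertion of the theorem follows from Proposition \ref{norms}.
\end{proof}

\section{Appendix: The change of coordinate}

We prove \eqref{lagr}--\eqref{rem}. Functions written without arguments are evaluated at $(s,\xi)$. Differentiating \eqref{change}, we get
\begin{equation}\label{exact}
\dot\gamma-p=\Big(1-\frac\phi{p^2}\Big)w-\frac\phi p-\frac{\psi_t}{p^2},
\end{equation}
which gives \eqref{vel}. For bounded $w$, it also gives
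$$\frac12(\dot\gamma-p)^2=\frac12w^2-\frac{w\phi}p+\frac{\phi^2}{2p^2}+O\big(p^{-2}|w|+p^{-3}\big).$$
Since $\phi_x$ is uniformly H\"older continuous of exponent $\frac12$,
$$\phi(s,\gamma)=\phi-\frac{\psi\phi_x}{p^2}+O(p^{-3}).$$
Inserting these three formulas into
$$E-\frac{p^2}2=p(\dot\gamma-p)+\frac12(\dot\gamma-p)^2+\phi(s,\gamma),$$
we obtain \eqref{ener}.

Let $m(s)$ be the mean value in $x$ of $\frac12\phi^2+\psi\phi_x-q$. Define
$$S(s,\xi)=p\Big(\xi-\frac\psi{p^2}\Big)-\frac{p^2s}2-\frac\psi p+\frac\chi{p^2}+\frac1{p^2}\int_0^sm(\sigma)\,d\sigma .$$
The first term is $p\gamma$. Along a curve we have
$$\frac{d\psi}{ds}=\psi_t+(p+w)\phi,\qquad\frac{d\chi}{ds}=q+(p+w)\psi_t .$$
The two terms $\psi_t/p$ cancel, and
$$\frac{dS}{ds}=p\dot\gamma-\frac{p^2}2-\phi-\frac{w\phi}p+\frac{q+w\psi_t+m}{p^2}.$$
Therefore \eqref{lagr} holds with
$$\mathcal R=\frac12(\dot\gamma-p)^2-\frac12w^2+\frac{w\phi}p+\phi-\phi(s,\gamma)-\frac{q+w\psi_t+m}{p^2}.$$
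By \eqref{change} and \eqref{exact}, this is a function of $(s,\xi,w)$ which is $1$-periodic in $\xi$. The expansions above yield
$$\mathcal R=\frac1{p^2}\Big(\frac12\phi^2+\psi\phi_x-q-m\Big)+O\big(p^{-2}|w|+p^{-3}\big),$$
which is \eqref{rem}.

\end{document}
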